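\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Free energy, limit shape and crystallisation\\of the self-repellent branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the first $N$ generations of a binary Gaussian branching random walk, with a penalty $\beta$ for each pair of contemporary particles at distance less than $\varepsilon$.
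On the line, Bovier, Hartung and den Hollander found the order of the minimal cost. They conjectured that optimal configurations cover an interval of width $C(\beta\varepsilon)^{1/3}2^{2N/3}$ with sites at distance $\varepsilon$, and left the Gibbs measure open.
We establish this picture as $N\to\infty$, both for optimal and for typical configurations.
The limit shape has a nowhere differentiable density, typical clusters have width of order $2^{-N/3}$, and we compute the first two terms of the free energy.
We also obtain the leading term of the free energy in every higher dimension.
The proof on the line tests the rearranged configuration against an optimal flow on the tree.
\end{abstract}

\section*{Introduction and main results}

We study a branching random walk whose particles pay a price for being close to each other.
This model was introduced in \cite{BHH}.
Since the population doubles at each step, it must spread over exponentially large distances, and the question is how it does so.
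We answer this question on the line, both at the scale of the whole population and at the scale of the interaction.

\paragraph{The self-repellent branching random walk.}
Fix $\beta,\varepsilon>0$ and a dimension $d\geq1$.
Let $\T$ be the binary tree of finite words on $\{0,1\}$, with root $\varnothing$, and write $|u|$ for the length of $u\in\T$.
A \emph{configuration} with horizon $N\geq1$ is a family $x=(x_u)_{|u|\leq N}$ of points of $\R^d$ with $x_\varnothing=0$.
Set $\nabla x_u=x_u-x_{\mathrm{parent}(u)}$, and
\[D_n(x)=\sum_{|u|=n}|\nabla x_u|^2,\qquad J_n(x)=\#\{(u,v):|u|=|v|=n,\ u\neq v,\ |x_u-x_v|<\varepsilon\}.\]
The pairs counted by $J_n(x)$ are said to \emph{collide}.
The \emph{cost} of $x$ is
\[H(x)=\tfrac12D(x)+\beta J(x),\quad\text{where }D=\sum_{n=1}^ND_n\text{ and }J=\sum_{n=1}^NJ_n.\]
It is lower semicontinuous and coercive, so it has minimisers.
The Gibbs measure $\Prob_N$ is the probability measure on configurations with density proportional to $e^{-H}$.
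Its partition function is
\[Z_N=\E\left[e^{-\beta J(S)}\right]=(2\pi)^{-d(2^N-1)}\int e^{-H(x)}\dd x,\]
where $S$ is the binary branching random walk with standard Gaussian steps.

\paragraph{A variational problem.}
We identify a word $u$ of length $n$ with the dyadic interval $I_u=[l_u,r_u]$, where $l_u=\sum_{k\leq n}u_k2^{-k}$ and $r_u=l_u+2^{-n}$.
Let $\Lambda_u$ be the tent function which vanishes outside $I_u$, equals $1$ at the midpoint of $I_u$, and is affine on both halves.
Set
\begin{equation}\label{eq:chi}
\chi=\sup\left\{2\int_0^1\Big(\sum_{u\in\T}a_u\Lambda_u(t)\Big)^{1/2}\dd t-2\sum_{u\in\T}a_u^2\ :\ a\in\ell^2(\T),\ a\geq0\right\}.
\end{equation}
We show in Proposition \ref{prop:profile} that there is a unique maximiser $a$.
For this maximiser, we set
\[P=\sum_{u\in\T}a_u\Lambda_u\quad\text{and}\quad h(t)=\int_{1/2}^t\frac{\mathrm{d}s}{\sqrt{P(s)}}\quad\text{for }t\in[0,1],\]
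and we let $\rho$ be the density of the image of the Lebesgue measure on $[0,1]$ under $h$.
This density is continuous and even, its support is the compact interval $[-h(1),h(1)]$, and it is differentiable at no interior point of that interval.
None of $\chi$, $h$ and $\rho$ depends on $\beta$ or $\varepsilon$.

\paragraph{Main results on the line.}
The relevant length scale and cluster size are
\[R_N=\Big(\beta\varepsilon\sum_{n=1}^N4^n\Big)^{1/3}\sim\Big(\frac{4\beta\varepsilon}{3}\Big)^{1/3}2^{2N/3}\quad\text{and}\quad M_N=\frac{\varepsilon2^N}{R_N}\asymp2^{N/3}.\]

\begin{thm}\label{thm:energy}
Let $d=1$. As $N\to\infty$, we have
\[\min H=\chi R_N^2+O\left(2^N\right)\quad\text{and}\quad-\ln Z_N=\chi R_N^2+\frac{2\ln2}{3}\cdot N2^N+O\left(2^N\right).\]
\end{thm}

For a configuration $x$ on the line, let $x_{(1)}\leq\ldots\leq x_{(2^N)}$ be the positions in generation $N$, and let $W(x)$ be the average of $|x_u-x_v|$ over the colliding pairs of that generation.

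\begin{thm}\label{thm:shape}
Let $d=1$.
There exist constants $c,C>0$ such that, for all large $N$, the first two assertions below hold for every minimiser $x$ of $H$, and hold with probability at least $1-\exp(-2^N)$ when $x$ has law $\Prob_N$.
\begin{itemize}
\item \emph{Limit shape:} We have
\[\max_{1\leq j\leq2^N}\left|x_{(j)}-R_N\cdot h\left(j2^{-N}\right)\right|\leq C\sqrt N\,2^{N/2}.\]
In particular, the last generation spans an interval of width $2h(1)R_N+O(\sqrt N\,2^{N/2})$.

\item \emph{Width of the clusters:} We have $W(x)\leq C2^{-N/3}$. In the case of $\Prob_N$, we also have $W(x)\geq c2^{-N/3}$.

\item \emph{Crystallisation:} For each $N$, let $x$ be a minimiser or have law $\Prob_N$, and let $U$ be an independent uniform word of length $N$. Then
\[\Big(\frac{x_U}{R_N},\ \frac1{M_N}\sum_{|v|=N}\delta_{(x_v-x_U)/\varepsilon}\Big)\longrightarrow\Big(\xi,\ \rho(\xi)\sum_{k\in\Z}\delta_k\Big)\quad\text{in distribution as $N\to\infty$,}\]
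where $\xi$ has density $\rho$, and measures are endowed with the vague topology.
\end{itemize}
\end{thm}

\begin{rem}
Bovier, Hartung and den Hollander \cite[Theorems 1.1 and 1.2]{BHH} proved that $\min H\asymp R_N^2$, and that the width of a minimiser lies between $cR_N$ and $C\sqrt NR_N$.
They point out that their results do not describe $\Prob_N$, and they state the conjecture recalled in the abstract in the remark that follows.
Theorem \ref{thm:shape} proves the conjectured width and identifies the constant.
It proves the conjectured spacing in the limit $N\to\infty$; we do not claim that minimisers lie exactly on a lattice for finite $N$.
\end{rem}

\paragraph{Main result in higher dimensions.}
In the plane, the cost of spreading is shared by all generations, and another constant appears.
Let $\mathcal F$ be the set of $f\in L^2([0,1];\R^2)$ such that the image of the Lebesgue measure under $f$ has a density $\rho_f\in L^2(\R^2)$.
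Let $\mathsf E_k$ be the operator which averages a function on each interval $I_u$ with $|u|=k$, write $\|\cdot\|$ for $L^2$ norms, and set
\[V_k(f)=2^k\|f-\mathsf E_kf\|^2\quad\text{and}\quad b_n=\inf_{f\in\mathcal F}\ \|\rho_f\|^2\sum_{k=0}^{n-1}V_k(f).\]
We show in Lemma \ref{lem:kappa} that $b_n/n$ converges to a limit $\kappa$, with $4/(9\pi)\leq\kappa\leq\sqrt2/8$.

\begin{thm}\label{thm:higher}
The following holds as $N\to\infty$.
\begin{itemize}
\item \emph{In the plane:} If $d=2$, then both $\min H$ and $-\ln Z_N$ are equivalent to
\[\Gamma_N:=\Big(\frac{2\kappa\beta}{\sqrt3}\Big)^{1/2}\varepsilon\sqrt N\,2^N.\]
\item \emph{Above the plane:} If $d\geq3$, then $-2^{-N}\ln Z_N$ converges to a limit in $]0,\infty[$.
\end{itemize}
\end{thm}

\paragraph{The idea behind the proofs.}
The function $P$ plays the role of a pressure, and the differences $P(l_u)-P(r_u)$ form a flow on the tree.
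As in the proof of Thomson's principle \cite[Chapter 2]{LP}, a flow bounds the Dirichlet energy $D$ from below by a linear function of the positions in one generation.
We apply this after sorting each generation, and we complete a square with the repulsion.
This gives $H\geq\chi R_N^2+Q-C2^N$ for an explicit non-negative functional $Q$ (Proposition \ref{prop:key}).
Integrating $e^{-Q}$ produces the term $N2^N$, and Theorem \ref{thm:shape} follows from the size of the three parts of $Q$.
Sorting is not available in the plane, where we use superadditivity instead.

\paragraph{Earlier work.}
Three of our ingredients come from \cite[Sections 2 and 3.1]{BHH}: sorting lowers the Dirichlet energy, rounding to $\varepsilon\Z$ lowers the number of collisions, and a good trial configuration is harmonic at first and then sits on a lattice.
We need quantitative versions of these facts, which we prove below.
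Two related models are branching Brownian motion with self-repulsion \cite{BH}, where particles avoid the penalty by postponing their branching, and the Markovian model of \cite{Markov}, where the penalty is normalised one generation at a time.

Without the tree, our interaction is that of penetrable spheres.
Their tendency to form crystals of clusters at high density is known in physics \cite{LWL}, and their ground states are studied in \cite{Suto}.
The use of Tur\'an's theorem and packing constants to count short distances goes back to \cite{EMST}.
Finally, $P$ is a variant of Takagi's function, and we use Billingsley's argument \cite{Bill} for its non-differentiability.

\paragraph{Conventions.}
The letters $c$ and $C$ denote positive constants which may change from line to line, and which depend only on $\beta$, $\varepsilon$ and $d$ unless a subscript says otherwise.
We write $R=R_N$.

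\tableofcontents

\section{Preliminary estimates}

\subsection{The maximiser}

We first solve the variational problem \eqref{eq:chi}.
Set $\omega_u=h(r_u)-h(l_u)$ for $u\in\T$.

\begin{prop}\label{prop:profile}
The problem \eqref{eq:chi} has a unique maximiser $a$, and the following holds.
\begin{itemize}
\item The series $P$ converges uniformly. Its sum is symmetric about $1/2$, positive on $]0,1[$, and zero at $0$ and $1$. The function $h$ is continuous and increasing on $[0,1]$.
\item For all $u\in\T$ and $n\geq0$, we have
\begin{equation}\label{eq:EL}
4a_u=\int_0^1\frac{\Lambda_u}{\sqrt P}\leq\omega_u\quad\text{and}\quad\sum_{|v|=n}\omega_v^2\leq C(n+1)2^{-n}.
\end{equation}
\item We have $\rho=\sqrt{P\circ F}$, where $F$ is the distribution function of $\rho$, and
\begin{equation}\label{eq:virial}
\int_\R\rho^2=\int_0^1\sqrt P=4\sum_{u\in\T}a_u^2=\frac{2\chi}3.
\end{equation}
\item The density $\rho$ is nowhere differentiable on $]-h(1),h(1)[$.
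\end{itemize}
\end{prop}
\begin{proof}
Since $\int\Lambda_u=2^{-|u|-1}$ is square-summable over $\T$, the linear map $a\mapsto\sum_ua_u\Lambda_u$ is bounded from $\ell^2$ to $L^1$.
Hence the functional in \eqref{eq:chi} is continuous on the closed convex cone $\{a\geq0\}$, and tends to $-\infty$ as $\|a\|\to\infty$.
It is also strictly concave, so it has a unique maximiser.
Uniqueness gives the symmetry of $P$.

By monotone convergence, the right derivative of the functional in the coordinate $a_u$ is $\int\Lambda_u/\sqrt P-4a_u$.
It is non-positive at the maximiser, which forces $a_u>0$.
We may therefore also differentiate from the left, by dominated convergence, since $P-s\Lambda_u\geq P/2$ for $s\leq a_u/2$.
This proves the first part of \eqref{eq:EL}.

Next, $P\geq a_\varnothing\Lambda_\varnothing$ gives $P(t)^{-1/2}\leq C(t\wedge(1-t))^{-1/2}$, so $h$ is finite, continuous and increasing.
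If $I_v$ is the $j$-th interval of generation $n$ counted from the nearest end of $[0,1]$, then $\omega_v\leq C(j2^n)^{-1/2}$.
This proves the second part of \eqref{eq:EL}.
In particular, $\max_{|u|=n}a_u$ is summable in $n$, so the series $P$ converges uniformly.

As $h'=P^{-1/2}$, we have $\rho\circ h=\sqrt P$, which gives the formula for $\rho$ and the first equality in \eqref{eq:virial}.
Multiplying the identity in \eqref{eq:EL} by $a_u$ and summing over $u$ gives the second one.
The third follows from $\chi=2\int\sqrt P-2\sum_ua_u^2$.

Finally, if $P$ had a finite derivative at $t\in{]0,1[}$, then its slopes over nested dyadic intervals containing $t$ would converge.
But the slope over either half of $I_u$ differs from the slope over $I_u$ by $2^{|u|+1}a_u$, which is at least $(\max P)^{-1/2}/4$ by \eqref{eq:EL}.
Thus $P=(\rho\circ h)^2$ is nowhere differentiable.
Since $h$ is differentiable on $]0,1[$, the last assertion follows.
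\end{proof}

\begin{rem}
We have $6^{-1/3}\leq\chi\leq3/4$.
For the lower bound, keep only the coefficient $a_\varnothing$ in \eqref{eq:chi}.
For the upper bound, use $2\sqrt s\leq2s+1/2$ and optimise each coefficient.
Hence the limit of $\min H/((\beta\varepsilon)^{2/3}2^{4N/3})$ lies between $2/3$ and $(3/4)^{1/3}$.\footnote{The lower bound displayed in \cite[Section 3.2]{BHH} has the larger constant $\frac23\cdot2^{2/3}$. For a harmonic configuration, the positions at time $N$ of the descendants of a first-generation particle add up to $2^N-1$ times its own position, whereas the coefficient $2^{N-1}-1$ is used there. After this correction the constant becomes $2/3$. The orders of magnitude in \cite{BHH} are not affected.}
\end{rem}

The partial sum $P_n=\sum_{|u|<n}a_u\Lambda_u$ is the linear interpolation of $P$ at the multiples of $2^{-n}$.
By \eqref{eq:EL}, we have $\sum_{|u|=k}a_u\leq h(1)/2$ for every $k$.
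It follows that
\begin{equation}\label{eq:Pn}
\int_0^1|P_n'|\leq Cn\quad\text{and}\quad\int_0^1\left(\sqrt P-\sqrt{P_n}\right)\leq\Big(\int_0^1(P-P_n)\Big)^{1/2}\leq C2^{-n/2}.
\end{equation}

\subsection{The associated flow}

Define $\varphi:\T\to\R$ by $\varphi_\varnothing=0$ and $\nabla\varphi_u=P(l_u)-P(r_u)$, with the convention $\nabla\varphi_\varnothing=0$.
By construction, $\nabla\varphi$ is a flow: we have $\nabla\varphi_u=\nabla\varphi_{u0}+\nabla\varphi_{u1}$.

\begin{lem}\label{lem:flow}
We have $\sum_{n\geq1}D_n(\varphi)=2\chi/3$. Moreover, for all $n\geq1$,
\[D_n(\varphi)\leq Cn^22^{-n}\quad\text{and}\quad\sum_{|u|=n}\ \max_{t\in I_u}(\varphi_u-h(t))^2\leq Cn^22^{-n}.\]
In particular, $\varphi$ is bounded.
\end{lem}
\begin{proof}
The value of $P$ at the midpoint of $I_u$ is $(P(l_u)+P(r_u))/2+a_u$, so
\begin{equation}\label{eq:children}
\nabla\varphi_{u0}=\tfrac12\nabla\varphi_u-a_u\quad\text{and}\quad\nabla\varphi_{u1}=\tfrac12\nabla\varphi_u+a_u.
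\end{equation}
Hence $D_{n+1}(\varphi)=\frac12D_n(\varphi)+2\sum_{|u|=n}a_u^2$, with $D_0(\varphi)=0$.
By \eqref{eq:EL}, this gives the bound on $D_n(\varphi)$.
Summing the recursion and using \eqref{eq:virial}, we get $\sum_nD_n(\varphi)=4\sum_ua_u^2=2\chi/3$.

Let $\bar h_u$ be the average of $h$ on $I_u$.
An integration by parts in \eqref{eq:EL} shows that $\bar h_{u1}-\bar h_{u0}=4a_u$, so $\bar h_{u0}=\bar h_u-2a_u$ and $\bar h_{u1}=\bar h_u+2a_u$.
By \eqref{eq:children}, the numbers $\varphi_u+\nabla\varphi_u$ satisfy the same recursion, and both families vanish at the root.
Thus $\varphi_u+\nabla\varphi_u=\bar h_u$.
Consequently, $|\varphi_u-h(t)|\leq|\nabla\varphi_u|+\omega_u$ for $t\in I_u$, which gives the last bound.
\end{proof}

\subsection{From trial configurations to the partition function}

All our upper bounds on the free energy go through the next lemma, which holds in any dimension.
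For $r\in{]0,1]}$, let $J_n^r$ and $J^r$ be defined as $J_n$ and $J$, with $(1+r)\varepsilon$ in place of $\varepsilon$, and let $H^r=\frac12D+\beta J^r\geq H$.

\begin{lem}\label{lem:tube}
For every configuration $y$ and every $r\in{]0,1]}$, we have
\[-\ln Z_N\leq H^r(y)+d\,2^{N+1}\ln(1/r)+C2^N.\]
\end{lem}
\begin{proof}
Let $B$ be the set of configurations $z$ with $|z_u|<r\varepsilon/2$ for all $u$.
Its volume is $(cr^d)^{2^{N+1}-2}$.
For $z\in B$, we have $J(y+z)\leq J^r(y)$ and $D(z)\leq\varepsilon^22^{N+1}$.
Since $B$ is symmetric, the linear function $z\mapsto D(y+z)-D(y)-D(z)$ has mean zero on $B$.
It remains to restrict the integral defining $Z_N$ to $y+B$ and to apply Jensen's inequality.
\end{proof}

\section{The one-dimensional case}

In this section $d=1$, and we prove Theorems \ref{thm:energy} and \ref{thm:shape}.
We write $s_N=\frac{2\ln2}3N2^N$.

\subsection{Upper bounds}

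\begin{prop}\label{prop:upper}
We have $\min H\leq\chi R^2+C2^N$ and $-\ln Z_N\leq\chi R^2+s_N+C2^N$.
\end{prop}
\begin{proof}
Take $r=2^{-N/3}$ and $\varepsilon'=(1+r)\varepsilon$.
By Lemma \ref{lem:tube}, it is enough to find $y$ such that $H^r(y)\leq\chi R^2+C2^N$.
We set
\[y_u=R\varphi_u\quad\text{if }|u|\leq N/2,\qquad y_u=\varepsilon'\left\lfloor Rh(l_u)/\varepsilon'\right\rfloor\quad\text{if }N/2<|u|\leq N.\]
By Lemma \ref{lem:flow}, we have $\sum_{|u|=n}(y_u-R\varphi_u)^2\leq C(2^n+R^2n^22^{-n})$ for all $n$, and $D_n(y)$ therefore satisfies a bound of the same form.
Using this for $n>N/2$, we get
\[D(y)\leq\frac{2\chi}3R^2+C\left(2^N+N^22^{5N/6}\right)\leq\frac{2\chi}3R^2+C2^N.\]

For $n\leq N/2$, we use $J^r_n(y)\leq4^n$, and these terms add up to at most $C2^N$.
For $n>N/2$, only the pairs on the same site of $\varepsilon'\Z$ are counted.
Let $\mu_j$ be the integral of $\rho$ over $[j\varepsilon'/R,(j+1)\varepsilon'/R[$.
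The preimage of this interval under $h$ is an interval of length $\mu_j$, so the site $j\varepsilon'$ carries at most $2^n\mu_j+1$ particles.
By the Cauchy--Schwarz inequality and \eqref{eq:virial},
\[J_n^r(y)\leq\sum_j(2^n\mu_j+1)2^n\mu_j\leq4^n\cdot\frac{\varepsilon'}R\cdot\frac{2\chi}3+2^n.\]
By the definition of $R$, we obtain $\beta J^r(y)\leq(1+r)\frac{2\chi}3R^2+C2^N$.
Since $rR^2\leq C2^N$, the result follows.
\end{proof}

\subsection{Key inequality}

We attach three non-negative quantities to each generation $n$ of a configuration $x$.

First, let $x^*$ be obtained by rearranging the positions within each generation so that they are non-decreasing in the lexicographic order.
The sum $\sum_{|u|=n}x_ux_{\mathrm{parent}(u)}$ pairs the positions of generation $n$ with those of generation $n-1$, each of the latter being listed twice.
By the rearrangement inequality, it is largest when both lists are sorted, as they are for $x^*$.
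Hence $D_n(x^*)\leq D_n(x)$, and we set
\[G_n=\big(D_n(x)-D_n(x^*)\big)+D_n(x^*-R\varphi).\]

Second, we set
\[\Delta_n=\frac1\varepsilon\sum_{|u|=|v|=n}|x_u-x_v|\cdot\mathbf 1(|x_u-x_v|<\varepsilon).\]

Third, consider the probability density
\[\rho_n(z)=\frac{\#\{u:|u|=n,\ |x_u-z|<\varepsilon/2\}}{\varepsilon2^n},\]
let $F_n$ be its distribution function, and set
\[\Theta_n=R\int_\R\left(R\rho_n-\sqrt{P_n\circ F_n}\right)^2.\]

\begin{prop}\label{prop:key}
For every configuration $x$, we have $H(x)\geq\chi R^2+Q(x)-C2^N$, where
\[Q(x)=\frac14\sum_{n=1}^NG_n+\beta\sum_{n=1}^N\Delta_n+\frac12\Theta_N.\]
\end{prop}
\begin{proof}
In the first two steps, we fix $n\in\{1,\ldots,N\}$.

\medskip\noindent\emph{Step 1: testing against the flow.}
Expanding the square in $G_k$ gives
\[D_k(x)=G_k+2R\sum_{|u|=k}\nabla x^*_u\nabla\varphi_u-R^2D_k(\varphi).\]
Let $q$ be the step function equal to $x^*_u$ on $I_u$ for $|u|=n$.
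It is the quantile function of the empirical measure of generation $n$.
Since $\nabla\varphi$ is a flow and $x^*_\varnothing=0$, we have
\[\sum_{1\leq|u|\leq n}\nabla x_u^*\nabla\varphi_u=\sum_{|u|=n}x_u^*\big(P(l_u)-P(r_u)\big)=-\int_0^1qP_n'.\]
Let $\tilde q$ be the quantile function of $\rho_n$.
This density is the empirical measure convolved with the uniform law on $]-\varepsilon/2,\varepsilon/2[$, so $|q-\tilde q|\leq\varepsilon/2$ almost everywhere.
Moreover, $P_n(F_n(z))=\int_0^1P_n'(t)\mathbf1(\tilde q(t)\leq z)\dd t$.
We integrate this identity over an interval containing the support of $\rho_n$, outside which $P_n\circ F_n$ vanishes.
Since $\int_0^1P_n'=0$, we find $\int_\R P_n\circ F_n=-\int_0^1\tilde qP_n'$.
By \eqref{eq:Pn} and Lemma \ref{lem:flow}, we conclude that
\[\frac12\sum_{k=1}^nD_k(x)\geq\frac12\sum_{k=1}^nG_k+R\int_\R P_n\circ F_n-\frac\chi3R^2-CRn.\]

\medskip\noindent\emph{Step 2: completing the square.}
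As $\int_\R\rho_n\sqrt{P_n\circ F_n}=\int_0^1\sqrt{P_n}$, we get from \eqref{eq:virial} and \eqref{eq:Pn} that
\[R^3\int_\R\rho_n^2+R\int_\R P_n\circ F_n=\Theta_n+2R^2\int_0^1\sqrt{P_n}\geq\Theta_n+\frac{4\chi}3R^2-CR^22^{-n/2}.\]
Together with Step 1, this gives
\begin{equation}\label{eq:onegen}
\frac12D(x)+R^3\int_\R\rho_n^2\geq\chi R^2+\frac12\sum_{k=1}^nG_k+\Theta_n-C\left(Rn+R^22^{-n/2}\right).
\end{equation}

\medskip\noindent\emph{Step 3: averaging over the generations.}
We have $\varepsilon4^n\int\rho_n^2=\sum_{|u|=|v|=n}(1-|x_u-x_v|/\varepsilon)_+$, and therefore
\begin{equation}\label{eq:pairs}
J_n(x)=\varepsilon4^n\int_\R\rho_n^2+\Delta_n-2^n.
\end{equation}
The weights $w_n=\beta\varepsilon4^n/R^3$ add up to $1$ over $1\leq n\leq N$, and they satisfy $w_n\leq4^{n-N}$ and $w_N\geq1/2$.
By \eqref{eq:pairs},
\[H(x)=\sum_{n=1}^Nw_n\Big(\frac12D(x)+R^3\int_\R\rho_n^2\Big)+\beta\sum_{n=1}^N(\Delta_n-2^n).\]
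We insert \eqref{eq:onegen}, keeping its terms $G_k$ and $\Theta_n$ only when $n=N$.
The errors add up to at most $C(RN+R^22^{-N/2}+2^N)\leq C2^N$.
\end{proof}

We record two consequences of the definition of $Q$.
First, $|\nabla(x^*-R\varphi)_u|\leq\sqrt{G_n}$ when $|u|=n$.
Summing along a branch and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:sup}
\max_{|u|\leq N}|x_u^*-R\varphi_u|\leq2\sqrt{NQ(x)}.
\end{equation}
Second, $D_n(x^*-R\varphi)\geq\frac12D_n(x^*)-R^2D_n(\varphi)$, whence $G_n\geq\frac12D_n(x)-R^2D_n(\varphi)$.
As $G_n\geq2^{n-N}G_n$, Lemma \ref{lem:flow} gives
\begin{equation}\label{eq:gauss}
\frac12Q(x)\geq\sum_{n=1}^N\Big(\alpha_nD_n(x)+\frac\beta2\Delta_n\Big)-C2^N,\quad\text{where }\alpha_n=2^{n-N-4}.
\end{equation}

\subsection{The entropy of the clusters}

We now integrate $e^{-Q}$, one generation at a time.
By a \emph{cell}, we mean an interval $[j\varepsilon,(j+1)\varepsilon[$ with $j\in\Z$.

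\begin{lem}\label{lem:cells}
Let $A$ be a union of $L$ cells, let $p_1,\ldots,p_M\in\R$, and let $\alpha\in{]0,1]}$ and $b>0$. Then
\[\int_{A^M}\exp\Big(-\alpha\sum_i(y_i-p_i)^2-\frac b\varepsilon\sum_{i,j}|y_i-y_j|\mathbf1(|y_i-y_j|<\varepsilon)\Big)\dd y\leq(1\vee b)^L\Big(\frac{CL}{b\sqrt\alpha\,M}\Big)^M.\]
\end{lem}
\begin{proof}
We split the integral according to the cell containing each $y_i$, bound each Gaussian factor by its supremum on that cell, and keep only the pairs which share a cell.

Consider a cell with $m\geq1$ points.
One of them, say $y_k$, satisfies $\sum_{i,j}|y_i-y_j|\geq m\sum_j|y_k-y_j|$, where the sums run over the points of the cell.
Summing over the choice of $k$ and integrating the other points first, we see that this cell contributes at most
\[m\varepsilon\Big(\frac{2\varepsilon}{bm}\Big)^{m-1}\leq b\Big(\frac{4\varepsilon}{bm}\Big)^m.\]
By the convexity of $m\mapsto m\ln m$, the product over the occupied cells is at most $(1\vee b)^L(4\varepsilon L/(bM))^M$.
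Finally, for each $i$, the suprema of $e^{-\alpha(y-p_i)^2}$ over the different cells add up to at most $C/\sqrt\alpha$.
\end{proof}

\begin{prop}\label{prop:entropy}
Let $\Omega=\{x:Q(x)\leq N^22^N\}$. For all large $N$ and all $\lambda\geq0$, we have
\[\int_{\Omega^c}e^{-Q}\leq e^{-N^22^{N-1}+C2^N}\quad\text{and}\quad\int_\Omega e^{-Q/2-\lambda\Delta_N}\leq(1+\lambda)^{-2^{N-1}}e^{-s_N+C2^N}.\]
\end{prop}
\begin{proof}
Note that $\sum_{n\leq N}2^n(N-n)\leq2^{N+1}$.
By \eqref{eq:gauss}, it follows that
\[\int e^{-Q/2}\leq e^{C2^N}\prod_{n=1}^N(\pi/\alpha_n)^{2^{n-1}}\leq e^{C2^N},\]
which gives the first bound.

On $\Omega$, by \eqref{eq:sup} and the boundedness of $\varphi$, all positions lie in a fixed union of $L\leq C2^{2N/3}$ cells.
We use \eqref{eq:gauss} and integrate the generations $N,N-1,\ldots,1$ in this order.
For generation $n$, we apply Lemma \ref{lem:cells} with $M=2^n$ and $\alpha=\alpha_n$, the $p_i$ being the positions of the parents.
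We take $b=\beta/2$ if $n<N$, and $b=\beta/2+\lambda$ if $n=N$.
The bound of the lemma does not depend on the $p_i$, and $NL\leq C2^N$, so we obtain
\[\int_\Omega e^{-Q/2-\lambda\Delta_N}\leq e^{C2^N}(1+\lambda)^{L-2^N}\prod_{n=1}^N\left(2^{-N/3}\cdot2^{3(N-n)/2}\right)^{2^n}.\]
The last product is at most $e^{-s_N+C2^N}$, and $L\leq2^{N-1}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The upper bounds are Proposition \ref{prop:upper}.
Proposition \ref{prop:key} gives the lower bound on $\min H$, as well as $Z_N\leq e^{-\chi R^2+C2^N}\int e^{-Q}$.
By Proposition \ref{prop:entropy} with $\lambda=0$, the last integral is at most $e^{-s_N+C2^N}$.
\end{proof}

\subsection{Limit shape and crystallisation}

\begin{lem}\label{lem:good}
There exists a constant $K$ such that, for all large $N$, every minimiser of $H$ satisfies $Q\leq K2^N$, and
\[\Prob_N\left(Q\leq K2^N\text{ and }\Delta_N\geq2^N/K\right)\geq1-\exp\left(-2^N\right).\]
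\end{lem}
\begin{proof}
Propositions \ref{prop:upper} and \ref{prop:key} give the first assertion.
They also show that the density of $\Prob_N$ is at most $e^{-Q+s_N+C2^N}$.
By Proposition \ref{prop:entropy}, we first get $\Prob_N(\Omega^c)\leq\exp(-N^22^{N-2})$ for large $N$.
Taking $\lambda=0$ and then $\lambda=K$, we also get
\[\Prob_N\left(\Omega\cap\{Q>K2^N\}\right)\leq e^{(C-K/2)2^N}\quad\text{and}\quad\Prob_N\left(\Omega\cap\{\Delta_N<2^N/K\}\right)\leq(1+K)^{-2^{N-1}}e^{C2^N},\]
where $C$ does not depend on $K$.
We conclude by choosing $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By Lemma \ref{lem:good}, we may restrict ourselves to configurations with $Q(x)\leq K2^N$.
All the estimates below are uniform over such configurations.

\medskip\noindent\emph{Step 1: the limit shape.}
We have $x_{(j)}=x_u^*$, where $u$ is the word of length $N$ with $r_u=j2^{-N}$.
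By \eqref{eq:sup} and Lemma \ref{lem:flow},
\[\left|x_{(j)}-Rh\left(j2^{-N}\right)\right|\leq2\sqrt{KN2^N}+CRN2^{-N/2}\leq C\sqrt N\,2^{N/2}.\]

\medskip\noindent\emph{Step 2: the width of the clusters.}
Set $e_N(z)=R\rho_N(z)-\rho(z/R)$.
We claim that
\begin{equation}\label{eq:L2}
\|e_N\|^2=o(R).
\end{equation}
On the one hand, $\|R\rho_N-\sqrt{P_N\circ F_N}\|^2=\Theta_N/R\leq C2^N/R=o(R)$.
On the other hand, Step 1 and the continuity of $F$ show that $F_N(z)-F(z/R)\to0$ uniformly in $z$.
Since $P_N\to P$ uniformly and $\rho=\sqrt{P\circ F}$, the function $\sqrt{P_N(F_N(z))}-\rho(z/R)$ tends to zero uniformly.
It vanishes outside $[-CR,CR]$, so \eqref{eq:L2} holds.

It follows that $R\|\rho_N\|^2\to\|\rho\|^2>0$.
As $\Delta_N\leq C2^N$, the identity \eqref{eq:pairs} gives $J_N(x)\asymp4^N/R\asymp2^{4N/3}$.
Since $W(x)=\varepsilon\Delta_N/J_N(x)$, both bounds on $W(x)$ follow from Lemma \ref{lem:good}.

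\medskip\noindent\emph{Step 3: crystallisation.}
Let $(\xi_N,\nu_N)$ be the random pair in the statement.
By Step 1, the law of $\xi_N$ converges to the law with density $\rho$.
For a locally finite measure $\nu$, write $\nu[s]=\nu(]s-\frac12,s+\frac12[)$.
By the definition of $M_N$, we have $\nu_N[s]=R\rho_N(x_U+\varepsilon s)$.

Fix $k\in\Z$.
Given $x$, if $s$ is uniform on $[k-\frac12,k+\frac12]$, then $x_U+\varepsilon s$ has density $\rho_N(\cdot-k\varepsilon)$.
The conditional mean of $|e_N(x_U+\varepsilon s)|$ is therefore at most $\|\rho_N\|\cdot\|e_N\|$, which tends to zero by Step 2.
As $\rho$ is uniformly continuous, we deduce that
\begin{equation}\label{eq:window}
\E\Big[\int_{k-1/2}^{k+1/2}\big|\nu_N[s]-\rho(\xi_N)\big|\dd s\Big]\longrightarrow0.
\end{equation}
We also have
\begin{equation}\label{eq:nopairs}
\E\Big[\int|s|\cdot\mathbf1(|s|<1)\,\nu_N(\mathrm{d}s)\Big]=\frac{\E[\Delta_N]}{2^NM_N}\longrightarrow0.
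\end{equation}

By \eqref{eq:window}, the mean mass that $\nu_N$ gives to any compact set is bounded, so $(\xi_N,\nu_N)$ is tight.
Let $(\xi,\nu)$ be a subsequential limit.
The functionals inside the expectations in \eqref{eq:window} and \eqref{eq:nopairs} are non-negative and lower semicontinuous.
For the first one, this follows from Fatou's lemma, since vague convergence implies the convergence of $\nu[s]$ for all but countably many $s$.
Hence, almost surely, we have $\nu[s]=\rho(\xi)$ for almost every $s$, and $\nu(]-1,1[\setminus\{0\})=0$.
Differentiating the first identity in the sense of distributions shows that $\nu$ is invariant under translation by $1$.
By the second one, $\nu$ is then a multiple of $\sum_k\delta_k$, and by the first one again, the factor is $\rho(\xi)$.
\end{proof}

\section{Higher dimensions}

In this section, we prove Theorem \ref{thm:higher}.
Lemma \ref{lem:tube} is the only earlier result that we use.

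\subsection{Preliminaries}

We rely on three classical results.
\begin{itemize}
\item \emph{Tur\'an's theorem} \cite{PA}: if a graph with $m$ vertices and $e$ edges has no independent set of size larger than $k$, then $2e+m\geq m^2/k$.
\item \emph{Thue's theorem} \cite{PA}: the largest number of points at mutual distances at least $\varepsilon$ in a square of side $s$ is equivalent to $2s^2/(\sqrt3\varepsilon^2)$ as $s\to\infty$.
\item \emph{The Hardy--Littlewood inequality} \cite[Chapter I]{Stein}: for $w\in L^2(\R^2)$, let $\mathcal Mw(z)$ be the supremum of the averages of $|w|$ over the discs centred at $z$. Then $\|\mathcal Mw\|\leq C\|w\|$.
\end{itemize}
For $f\in\mathcal F$ and $u\in\T$, set $f_u(t)=f(l_u+2^{-|u|}t)$.
Then $f_u\in\mathcal F$, and $\sum_{|u|=n}\rho_{f_u}=2^n\rho_f$.

\begin{lem}\label{lem:kappa}
For all $f\in\mathcal F$ and $n,m\geq0$, we have, with $b_0=0$,
\begin{equation}\label{eq:block}
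\|\rho_f\|^2\sum_{k=n}^{n+m-1}V_k(f)\geq b_m.
\end{equation}
Moreover, $b_n/n$ converges to a limit $\kappa\in[4/(9\pi),\sqrt2/8]$.
\end{lem}
\begin{proof}
We have $V_{n+k}(f)=\sum_{|u|=n}V_k(f_u)$ and $\|\rho_f\|^2\geq4^{-n}\sum_{|u|=n}\|\rho_{f_u}\|^2$.
By the Cauchy--Schwarz inequality, the left-hand side of \eqref{eq:block} is at least $4^{-n}(2^n\sqrt{b_m})^2=b_m$.
It follows that $b_{n+m}\geq b_n+b_m$, so $b_n/n$ converges to its supremum.

For the upper bound, start from a rectangle with area $1$ and aspect ratio $\sqrt2$, and repeatedly halve the longer sides.
Following the binary digits of $t$ through these subdivisions defines $f\in\mathcal F$ with $\|\rho_f\|=1$.
All the rectangles are similar, so $V_k(f)=(\sqrt2+1/\sqrt2)/12=\sqrt2/8$ for every $k$.

For the lower bound, we use $\kappa\geq b_1$.
The products $\|\rho_f\|^2V_k(f)$ are invariant under translations and dilations of $f$, so we may assume that $f$ is centred and $V_0(f)=1/3$.
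With $g(z)=\frac2\pi(1-|z|^2)_+$, we get
\[\|\rho_f\|^2\geq2\int\rho_fg-\|g\|^2\geq\frac8{3\pi}-\frac4{3\pi}=\frac4{3\pi}.\]
Thus $b_1\geq4/(9\pi)$.
\end{proof}

\subsection{Lower bounds in the plane}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:higher} for $d=2$]
Fix $\delta\in{]0,1[}$.
By Thue's theorem, we can fix $s$ such that a square of side $s$ contains at most $2s^2/((1-\delta)\sqrt3\varepsilon^2)$ points at mutual distances at least $\varepsilon$.
We partition the plane into such squares.

Let $x$ be a configuration, and let $1\leq n\leq N$.
Choose $f\in\mathcal F$ such that, for each $|u|=n$, the density $\rho_{f_u}$ is uniform on the square containing $x_u$.
If $m_B$ is the number of particles of generation $n$ in the square $B$, then $\sum_Bm_B^2=4^ns^2\|\rho_f\|^2$.
Tur\'an's theorem, applied to the graph of collisions in each square, yields
\begin{equation}\label{eq:turan}
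J_n(x)+2^n\geq(1-\delta)\frac{\sqrt3}2\varepsilon^24^n\|\rho_f\|^2.
\end{equation}

Next, we bound the $V_k(f)$ in terms of $D(x)$.
Write $f=Y_1+\ldots+Y_{n+1}$, where for $j\leq n$ the function $Y_j$ equals $\nabla x_u$ on $I_u$ for each $|u|=j$.
Then $2^j\|Y_j\|^2=D_j(x)$ for $j\leq n$, and $|Y_{n+1}|\leq\sqrt2s$.
Consider the mutually orthogonal projections $\Pi_i=\mathsf E_i-\mathsf E_{i-1}$ for $1\leq i\leq n$, and $\Pi_{n+1}=\mathrm{Id}-\mathsf E_n$.
Note that $\Pi_iY_j=0$ when $j<i$.
Set $\gamma_j=2^{j\wedge n}$, so that $\sum_{j=i}^{n+1}1/\gamma_j=2^{1-i}$.
The Cauchy--Schwarz inequality gives $2^i\|\Pi_if\|^2\leq2\sum_j\gamma_j\|\Pi_iY_j\|^2$.
Since $V_k(f)=2^k\sum_{i>k}\|\Pi_if\|^2$ for $k<n$, we obtain
\[\sum_{k=0}^{n-1}V_k(f)\leq\sum_{i=1}^{n+1}2^i\|\Pi_if\|^2\leq2\sum_{j=1}^{n+1}\gamma_j\|Y_j\|^2\leq2\left(D(x)+2^{N+1}s^2\right).\]

We multiply this by \eqref{eq:turan}, use the definition of $b_n$, and sum over $n$:
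\[\left(D(x)+2^{N+1}s^2\right)\left(J(x)+2^{N+1}\right)\geq(1-\delta)\frac{\sqrt3}4\varepsilon^2\sum_{n=1}^N4^nb_n\sim(1-\delta)\frac{\Gamma_N^2}{2\beta}.\]
By the inequality of arithmetic and geometric means, and since $2^N=o(\Gamma_N)$, we get
\[\frac{1-\delta}2D(x)+\beta J(x)\geq(1-\delta-o(1))\Gamma_N\quad\text{uniformly in $x$.}\]
This bounds $\min H$ from below.
Integrating the remaining factor $e^{-\delta D/2}$, we also get
\[Z_N\leq\delta^{-2^{N+1}}e^{-(1-\delta-o(1))\Gamma_N}.\]
Both lower bounds follow, as $\delta$ is arbitrary.
\end{proof}

\subsection{Upper bounds in the plane}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:higher} for $d=2$]
We build a random trial configuration on a triangular lattice.

\medskip\noindent\emph{Step 1: choosing the profile.}
Pick a centred $f\in\mathcal F$ such that $\|\rho_f\|^2A\leq b_{N+1}+1$, where $A=\sum_{k=0}^NV_k(f)$.
Then $\|\rho_f\|^2A\sim\kappa N$, so after a dilation of $f$ we may assume that
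\begin{equation}\label{eq:balance}
\frac A4=\frac2{\sqrt3}\beta\varepsilon^24^N\|\rho_f\|^2\sim\frac{\Gamma_N}2.
\end{equation}
By \eqref{eq:block}, we have $\|\rho_f\|^2V_k(f)\leq b_{N+1}+1-b_k-b_{N-k}$, which is $o(N)$ uniformly in $0\leq k\leq N$.
Hence $\theta:=\max_{k\leq N}V_k(f)$ is $o(A)$.

\medskip\noindent\emph{Step 2: extending it to the tree.}
Let $\bar f_u$ be the average of $f$ on $I_u$.
Define $\psi_\varnothing=0$ and $\psi_u=(\psi_v+\bar f_u)/2$, where $v$ is the parent of $u$.
With the convention $\nabla\psi_\varnothing=0$, we have
\[\nabla\psi_u=\bar f_u-\psi_u=\tfrac12\nabla\psi_v+\tfrac12\left(\bar f_u-\bar f_v\right).\]
The last term takes opposite values on the two children of $v$, and $\sum_{|u|=k}|\bar f_u-\bar f_v|^2=2V_{k-1}(f)-V_k(f)$.
Therefore
\[D_k(\psi)=\tfrac12D_{k-1}(\psi)+\tfrac12V_{k-1}(f)-\tfrac14V_k(f).\]
This gives $D_k(\psi)\leq\theta$ by induction, and $D(\psi)\leq(A+\theta)/2$ by summation.
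Finally, let $\sigma_u^2>0$ be the average of $|f-\psi_u|^2$ on $I_u$, and note that $\sum_{|u|=k}\sigma_u^2=V_k(f)+D_k(\psi)$.

\medskip\noindent\emph{Step 3: perturbing and rounding.}
Fix $\delta\in{]0,1[}$, and an integer $\ell$ such that $4^{-\ell}\leq\delta^5$.
Let $(z_u)_{1\leq|u|\leq N}$ be independent random points.
If $|u|\leq N-\ell$, then $z_u$ is uniform on the disc with centre $\psi_u$ and radius $\delta\sigma_u$; otherwise, $z_u$ has density $\rho_{f_u}$.
Let $y_u$ be the point nearest to $z_u$ in a triangular lattice with spacing $(1+\delta)\varepsilon$, and let $y_\varnothing=z_\varnothing=0$.
Each vertex has degree at most $3$, so
\[\E[D(z-\psi)]\leq6\sum_u\E\left[|z_u-\psi_u|^2\right]\leq C\left(\delta^2A+\ell\theta\right).\]
Moreover, $D(y-z)\leq C2^N=o(A)$.
By the triangle inequality, we get
\begin{equation}\label{eq:Dy}
\E[D(y)]\leq(1+C\delta+o(1))\cdot A/2.
\end{equation}

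\medskip\noindent\emph{Step 4: counting the collisions.}
Let $p_u$ be the density of $z_u$.
A pair $(u,v)$ is counted in $J^\delta(y)$ only if $z_u$ and $z_v$ fall in the same Voronoi cell, and these cells have area $\frac{\sqrt3}2(1+\delta)^2\varepsilon^2$.
By independence and the Cauchy--Schwarz inequality,
\[\E\left[J_k^\delta(y)\right]\leq\frac{\sqrt3}2(1+\delta)^2\varepsilon^2\Big\|\sum_{|u|=k}p_u\Big\|^2.\]
For $k>N-\ell$, the sum on the right is $2^k\rho_f$.
For $k\leq N-\ell$, we bound its norm by duality.
Let $w\in L^2(\R^2)$ be non-negative.
If $|\zeta-\psi_u|\leq2\sigma_u$, then the disc with centre $\zeta$ and radius $3\sigma_u$ contains the support of $p_u$, so $\int wp_u\leq9\delta^{-2}\mathcal Mw(\zeta)$.
By Chebyshev's inequality, $\rho_{f_u}$ gives mass at least $3/4$ to the set of such $\zeta$.
Thus $\int wp_u\leq12\delta^{-2}\int\rho_{f_u}\mathcal Mw$.
Summing over $u$ and using the Hardy--Littlewood inequality, we get $\|\sum_{|u|=k}p_u\|\leq C\delta^{-2}2^k\|\rho_f\|$.
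By the choice of $\ell$, it follows that
\begin{equation}\label{eq:Jy}
\E\left[J^\delta(y)\right]\leq(1+C\delta)\frac2{\sqrt3}\varepsilon^24^N\|\rho_f\|^2.
\end{equation}

\medskip
By \eqref{eq:balance}, \eqref{eq:Dy} and \eqref{eq:Jy}, some realisation of $y$ satisfies $H^\delta(y)\leq(1+C\delta+o(1))\Gamma_N$.
The same bound holds for $\min H$, and for $-\ln Z_N$ by Lemma \ref{lem:tube}.
We conclude by letting $\delta\to0$.
\end{proof}

\subsection{Dimension three and above}

\begin{proof}[Proof of Theorem \ref{thm:higher} for $d\geq3$]
If we discard the collisions between the two subtrees of the root, then these subtrees become independent, so $Z_{N+1}\leq Z_N^2$.
Hence $-2^{-N}\ln Z_N$ is non-decreasing, and it is positive because $Z_1<1$.

It remains to show that it is bounded.
For $1\leq i\leq d$, let the $i$-th coordinate of $y_u$ be
\[2\varepsilon\sum_{j\geq1\,:\,(j-1)d+i\leq|u|}u_{(j-1)d+i}\cdot2^{\lceil N/d\rceil-j}.\]
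Distinct words of the same length are sent to distinct points of $2\varepsilon\Z^d$, so $J^1(y)=0$.
Moreover, $|\nabla y_u|\leq C2^{(N-|u|)/d}$.
Since $d\geq3$, this gives $D(y)\leq C\sum_{n\leq N}2^n4^{(N-n)/d}\leq C2^N$.
Lemma \ref{lem:tube} with $r=1$ completes the proof.
\end{proof}

\end{document}
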